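# A robust second-order error bound for the two-site TDVP integrator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-site integrator based on the time-dependent variational principle (2TDVP) is a standard method for the dynamics of quantum spin chains. It is used as a second-order method, but the symmetry argument behind this order breaks down when Schmidt values are small or ranks change. We prove that the unmodified integrator is of second order for nearest-neighbour Hamiltonians, uniformly in the Schmidt values and up to twice the accumulated truncation error. No smallness of the normal component of the vector field is assumed. At the price of a logarithmic factor, the constant is quadratic in the chain length, the final time and the bond dimension. As with the midpoint basis-update & Galerkin (BUG) integrator, the local error is the part of the midpoint vector field that the augmented bases miss. We show that this part is small on average over time, although a single step can lose an order. The order two is sharp. We also give an a priori error bound for a prescribed bond dimension.

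## 1 Introduction

Matrix product states, or tensor trains, are the main computational tool for quantum dynamics in one space dimension [18]. The problem is the Schrödinger equation for a chain of $d\ge3$ sites,
$$
\dot\psi(t)=-\mathrm iH\psi(t),\qquad \psi(0)=y_0\in(\mathbb C^q)^{\otimes d},\qquad H=\sum_{j=1}^{d-1}H_j, \tag{1}
$$
where the Hermitian operator $H_j$ acts on the sites $j$ and $j+1$. We normalize so that $\|y_0\|=1$ and $\|H_j\|\le1$.

At the *cut* $j$, a state is viewed as a matrix whose rows are indexed by the sites $1,\dots,j$. Its singular values are the Schmidt values, and the largest rank over all cuts is the *bond dimension*. An accurate low-rank approximation has to retain very small Schmidt values. An error bound is called *robust* if it does not depend on them.

Robust bounds are available for several families of integrators:

- The one-site projector-splitting integrator [15] is robustly of first order [11]. Its symmetric version is not robustly of second order under the standard assumptions, by a recent counterexample with time-dependent forcing [22]. Modified splittings reach higher order [23].
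- The rank-adaptive BUG integrators [3, 4] are robustly of first order. Ceruti, Einkemmer, Kusch and Lubich [2] obtained second order by augmenting the bases with the vector field at the midpoint. Higher orders are now known for matrices [9, 16], and second order for tree tensor networks [13].

The standard hypothesis in this theory is that the vector field is almost tangent to the low-rank manifold. It fails, for example, when entanglement is generated from a product state.

None of these results covers the two-site integrator of Haegeman, Lubich, Oseledets, Vandereycken and Verstraete [7]. Yet this is the method against which new integrators [10] and quantum processors [8, 20] are measured. It was observed in [7] that it has no projection error for (1), and also that its error analysis is harder than in the one-site case. A local error $O(h^3)$ and a global error $O(h^2)$ are commonly quoted for the stepsize $h$ [18]. We know of no proof of a robust global bound of any order.

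Here we prove such bounds. Let $\Theta$ be the sum of the norms discarded in the truncations and $r$ the largest bond dimension that occurs. We show that the error on $[0,T]$ is at most
$$
2\Theta+h^2\min\bigl\{\,c(d,q,T),\ \ C\,d^2(1+T)^2r^2\log^4(1/h)\,\bigr\}
$$
with an absolute constant $C$, for every initial state and every truncation rule. The quoted local error $O(h^3)$, on the other hand, is false in general.

The analysis in [2] judges a Galerkin step by whether its augmented bases contain the initial value and the midpoint vector field. This needs only inclusions of ranges, and no derivatives of the computed bases. Section 3 shows that this test gives the leading error term of every move in a two-site sweep. In [2], the missed part of the vector field is small by construction and by hypothesis. Neither is available here. Instead, Section 4 bounds its time average by the length of a curve in a Grassmann manifold that is attached to the exact solution. Section 5 gives two examples that can be solved by hand.

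We do not know whether $r$ and the logarithm can both be removed from the $h^2$ bound while the constant stays polynomial in $d$.

## 2 Recap: the two-site integrator of [7]

We write $\|\cdot\|$ for the Euclidean norm of states and the spectral norm of operators, and $\|\cdot\|_F$ for the Frobenius norm. The letter $C$ and the symbol $O(\cdot)$ involve absolute constants only. Operators acting on some of the sites are extended by the identity.

Let $A_j=-\mathrm iH_j$ and $A=\sum_jA_j$. For an orthogonal projector $P$, put $P^\perp=I-P$ and let $A[P]=PAP$ be the Galerkin operator. We assume throughout that
$$
dh\le1,\qquad\text{and we set }\tau=h/2 .
$$

A right-orthonormal representation of a state $y$ provides orthogonal projectors $Q_2\le\dots\le Q_d\le Q_{d+1}=I$. Here $Q_j$ acts on the sites $j,\dots,d$ and $Q_jy=y$. A left-to-right *sweep* starts from $P_0=I$ and $\varphi_1=y$, and does the following for $j=1,\dots,d-1$.

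1. **Two-site step:** Compute $\xi_j=\exp(\tau A[P_{j-1}Q_{j+2}])\,\varphi_j$.
2. **Truncation:** Let $P_j$ project onto the retained left singular vectors of $\xi_j$ at the cut $j$. Set $\eta_j=P_j\xi_j$ and $\vartheta_j=\|\xi_j-\eta_j\|$.
3. **One-site step:** If $j<d-1$, compute $\varphi_{j+1}=\exp(-\tau A[P_jQ_{j+2}])\,\eta_j$.

The result is $y^+=\eta_{d-1}$, and $P_jy^+=y^+$ for all $j$. A time step of size $h$ consists of this sweep followed by its mirror image, which uses the $P_j$ and produces new $Q_j$. The exponentials are assumed to be evaluated exactly. They are unitary, so all computed states have norm at most one.

Theorems 1 and 2 use only that $P_j\le P_{j-1}$ is an orthogonal projector acting on the sites $1,\dots,j$. The truncation rule is therefore arbitrary.

## 3 A midpoint BUG view of the sweep

Consider one left-to-right sweep with $\|y\|\le1$. We connect the exact and the numerical result by the states
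$$
z_j=\exp(\tau A[P_{j-1}])\,\varphi_j\quad(1\le j\le d-1),\qquad z_d=y^+ .
$$
Thus $z_1=e^{\tau A}y$ and $z_{d-1}=\xi_{d-1}$. For fixed $j\le d-2$, abbreviate $P=P_j$, $Q=Q_{j+2}$ and
$$
a=P_{j-1}(A_1+\dots+A_j)P_{j-1},\quad b=A_{j+1}+\dots+A_{d-1},\quad \hat a=PaP,\quad\hat b=QbQ .
$$
The operators $a,\hat a$ act on the sites $\le j+1$ and commute with $Q$. The operators $b,\hat b$ act on the sites $\ge j+1$ and commute with $P$ and $P_{j-1}$.

On the ranges of $P_{j-1}$, $P_{j-1}Q$, $PQ$ and $P$, the respective Galerkin operators coincide with $a+b$, $a+\hat b$, $\hat a+\hat b$ and $\hat a+b$. Hence
$$
z_j=V_j\xi_j,\qquad z_{j+1}=V_j\eta_j+e_j, \tag{2}
$$
with the unitary operator $V_j=e^{\tau(a+b)}e^{-\tau(a+\hat b)}$ and
$$
e_j=E(\tau)\eta_j,\qquad E(\tau)=e^{\tau(\hat a+b)}e^{-\tau(\hat a+\hat b)}-e^{\tau(a+b)}e^{-\tau(a+\hat b)} .
$$
For $j=d-1$, (2) holds with $V_j=I$ and $e_j=0$.

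The vector $e_j$ is the error made in approximating $u(\tau)$, where
$$
u(t)=e^{t(a+b)}e^{-\tau(a+\hat b)}\eta_j .
$$
The role of the augmented space of [2] is taken by $\operatorname{ran}P+\operatorname{ran}Q$, which combines the new left basis with the old right basis. We denote the projector onto its orthogonal complement, and the commutator of two neighbouring terms, by
$$
N_j=P_j^\perp Q_{j+2}^\perp,\qquad \Gamma_j=[A_{j+1},A_j].
$$

**Lemma 1 (Midpoint defect).** *For $1\le j\le d-2$,*
$$
e_j=-\tau N_j\dot u(\tau/2)+O(d^3\tau^3)\qquad\text{and}\qquad e_j=\tfrac12\tau^2N_j\Gamma_j\eta_j+O(d\tau^3).
$$

*Proof.* We keep the projectors and $\eta=\eta_j$ fixed and regard $\tau$ as a variable. Note that $P\eta=Q\eta=\eta$ and that the four generators have norm at most $d$. Write $N=N_j$.

(a) We first show that the error inside the augmented space is of third order. For operators $F,G$ of norm at most $d$,
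$$
e^{\tau F}e^{-\tau G}=I+\tau(F-G)+\tfrac12\tau^2\bigl((F-G)^2+[G,F-G]\bigr)+O(d^3\tau^3).
$$
Both products in $E$ have $F-G=b-\hat b$, so
$$
E(\tau)=\tfrac12\tau^2[\hat a-a,\,b-\hat b]+O(d^3\tau^3).
$$
The Galerkin relations $P(\hat a-a)P=0$ and $Q(b-\hat b)Q=0$ show that both $P$ and $Q$ annihilate $[\hat a-a,b-\hat b]\eta$. Therefore $e_j=Ne_j+O(d^3\tau^3)$.

(b) The initial value $u(0)$ lies in $\operatorname{ran}Q$, and the approximation $u(\tau)+e_j$ lies in $\operatorname{ran}P$. As in [2], the midpoint rule now gives
$$
Ne_j=-N\bigl(u(\tau)-u(0)\bigr)=-\tau N\dot u(\tau/2)+O(d^3\tau^3).
$$
This proves the first formula. Next, $\dot u=(a+b)u$ and
$$
u(\tau/2)=\eta+\tau\bigl(\tfrac12b-\tfrac12a-\hat b\bigr)\eta+O(d^2\tau^2).
$$
The vectors $a\eta$, $a^2\eta$, $a\hat b\eta$ lie in $\operatorname{ran}Q$, and $b\eta$, $b^2\eta$, $b\hat b\eta$ lie in $\operatorname{ran}P$. All six are annihilated by $N$, which leaves
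$$
N\dot u(\tau/2)=\tfrac12\tau N[a,b]\eta+O(d^3\tau^2).
$$
Since $[b,a]\eta=\Gamma_j\eta$, the Taylor series of $E(\tau)\eta$ begins with $\frac12\tau^2N\Gamma_j\eta$.

(c) It remains to improve the remainder. In the definitions of $a,b,\hat a,\hat b$, replace $A_j$ by $\lambda A_j$ and $A_{j+1}$ by $\mu A_{j+1}$. Then $E=\sum_m\tau^mE_m(\lambda,\mu)$ is entire in $(\tau,\lambda,\mu)$, with norm at most $2e^6$ for $|\tau|\le1/d$ and $|\lambda|,|\mu|\le d$.

If $\lambda=0$ or $\mu=0$, then $a,\hat a$ commute with $b,\hat b$, and so $E=0$. Cauchy's estimate in $\tau$ and the Schwarz lemma in $\lambda$ and in $\mu$ give $\|E_m(1,1)\|\le2e^6d^{m-2}$. Since $d\tau\le\frac12$, the terms with $m\ge3$ sum to $O(d\tau^3)$. ∎

The commutator $\Gamma_j$ is familiar from Trotter formulas [5], and forward–backward products on overlapping regions appear in [6]. The gain of an order will come from the additional factor $N_j$.

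**Theorem 1 (Local error bound).** *With $\theta=\sum_j\vartheta_j$, one sweep satisfies*
$$
\|y^+-e^{\tau A}y\|\le\theta+Cd\tau^2, \tag{3}
$$
$$
\|y^+-e^{\tau A}y\|\le\tfrac{13}{12}\theta+\tfrac12\tau^2\sum_{j=1}^{d-2}\|N_j\Gamma_jy\|+Cd^2\tau^3. \tag{4}
$$
*The same bounds hold for a right-to-left sweep, where $N_j$ is formed from the old $P_j$ and the new $Q_{j+2}$.*

*Proof.* By (2), $\|z_{j+1}-z_j\|\le\vartheta_j+\|e_j\|$. Lemma 1 gives $\|e_j\|\le C\tau^2$, and summation proves (3). Using also $\|V_j-I\|\le2d\tau$ and $\|z_1-y\|\le d\tau$, we obtain from (2)
$$
\|\eta_j-y\|\le\theta+Cd\tau. \tag{5}
$$
Now replace $\eta_j$ by $y$ in the second formula of Lemma 1 and sum again. Since $\|\Gamma_j\|\le2$ and $d\tau^2\le\frac1{12}$, this gives (4). The last statement follows by reflecting the chain. ∎

**Remark 1 (Explicit midpoint augmentation).** Suppose that before the sweep the ranges of the $Q_j$ are enlarged to contain $y_{1/2}=y+\frac\tau2Ay$ and $Ay_{1/2}$. This is the analogue of [2], and an untruncated form of the subspace expansion of Yang and White [21].

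With $a'=A-b$, the relations $Q^\perp y=Q^\perp Ay=Q^\perp A^2y=0$ imply $Q^\perp a'by=0$ and $Q^\perp ba'y=-Q^\perp b^2y$. Hence $N_j\Gamma_jy=-Q^\perp b^2P^\perp y$, whose norm is at most $d^2(\theta+Cd\tau)$ by (5). Apart from truncation, every such sweep therefore has error $O(d^4\tau^3)$. The next section shows that second order holds globally without this enlargement.

## 4 Robust second-order error bound

Let $T=nh$, $t_k=k\tau$ and $I_k=[t_k,t_{k+1}]$. We use the following notation:

- $y_k$ is the state after $k$ sweeps, and $\delta=\max_{0\le k\le2n}\|y_k-\psi(t_k)\|$. Note that $\delta\le2$.
- $\Theta$ is the sum of all $\vartheta_j$ over all $2n$ sweeps.
- $g_{jk}=\|N_j\Gamma_jy_k\|$, where $N_j$ belongs to the sweep from $y_k$ to $y_{k+1}$.

An individual $g_{jk}$ can be of size one, so we estimate the average over $k$.

A *block* is a set of sites $B=\{1,\dots,j\}$ or $B=\{j+1,\dots,d\}$, where $1\le j<d$. Its boundary term is $A_B=A_j$. Let $M_B(t)$ be the matrix, with rows indexed by $B$, of the state
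$$
\tilde\psi(t)=e^{-t(A-A_B)}\psi(t),\qquad\text{which satisfies}\qquad \tfrac{d}{dt}\tilde\psi(t)=e^{-t(A-A_B)}A_B\psi(t). \tag{6}
$$
The exponential is the product of a unitary $U_B(t)$ on $B$ and a unitary on the complement of $B$. It leaves the Schmidt values at this cut unchanged.

For a matrix function $Z(t)$ and a scale $s>0$, let $\Pi(t)$ be the orthogonal projector onto the range of
$$
W(t)=\begin{pmatrix}Z(t)\\ sI\end{pmatrix}.
$$
This projector is as smooth as $Z$, even where the rank of $Z$ changes.

We call a pair $(s,\Lambda)$ *admissible* if, for every block $B$, there are $C^1$ matrix functions $Z$ on the individual intervals $I_k$ such that $\|M_B-Z\|_F\le s$ and
$$
\sum_k\int_{I_k}w_B\,dt\le\Lambda,\qquad\text{where}\quad w_B=\|\dot\Pi\|_F+s^{-1}\|\dot M_B-\dot Z\|_F .
$$
This notion involves only the exact solution and the time grid.

**Lemma 2 (Averaged midpoint defect).** *If $(s,\Lambda)$ is admissible and $s\ge\delta+h^2$, then for every $j$*
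$$
\tau\sum_kg_{jk}\le C\bigl(dT\tau+\sqrt s\,(T+\Lambda)\bigr).
$$

*Proof.* (a) Let $X$ be an orthogonal projector on a block $B$ that annihilates $y_k$ or $y_{k+1}$. We claim that for each $t\in I_k$ there are operators $X',K$ on $B$ and a vector $f$ with
$$
\begin{gathered}
X'A_B\psi(t)=K\psi(t)+f,\qquad \|K\|\le3w_B(t),\qquad\|f\|\le6s\,w_B(t),\\
\|X'\|\le3,\qquad\|X'-X\|\le3\int_{I_k}w_B+2d\tau .
\end{gathered} \tag{7}
$$
At one endpoint $t'$ of $I_k$ we have $\|X\psi(t')\|\le\delta\le s$. With $\tilde X=U_B(t')XU_B(t')^*$, it follows that $\|\tilde XZ(t')\|_F\le2s$. The block row
$$
G=\bigl(\tilde X,\ -s^{-1}\tilde XZ(t')\bigr)
$$
thus satisfies $\|G\|\le3$ and $GW(t')=0$, so that $G\Pi(t')=0$. Let $\tilde X'$ be the first block of $G(I-\Pi(t))$. Then
$$
\|\tilde X'\|\le3,\qquad\|\tilde X'-\tilde X\|\le3\|\Pi(t)-\Pi(t')\|\le3\int_{I_k}w_B .
$$
Differentiating $(I-\Pi)W=0$ gives $(I-\Pi)\dot W=\dot\Pi W$. We multiply by $G$ and write $G\dot\Pi(t)=(\tilde K,R)$. This yields
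$$
\tilde X'\dot Z=\tilde KZ+sR,\qquad\|\tilde K\|_F,\ \|R\|_F\le3\|\dot\Pi\|_F .
$$
Consequently,
$$
\|\tilde X'\dot M_B-\tilde KM_B\|_F\le3\|\dot M_B-\dot Z\|_F+6s\|\dot\Pi\|_F\le6s\,w_B .
$$
Put $X'=U_B(t)^*\tilde X'U_B(t)$ and $K=U_B(t)^*\tilde KU_B(t)$. Then (7) follows from (6) and $\|U_B(t)-U_B(t')\|\le d\tau$.

(b) Each of $X=P_j^\perp$ and $Y=Q_{j+2}^\perp$ annihilates $y_k$ or $y_{k+1}$. We apply (7) to them on $B=\{1,\dots,j\}$ and $B'=\{j+2,\dots,d\}$, at the same time $t$:
$$
X'A_j\psi=K\psi+f,\qquad Y'A_{j+1}\psi=L\psi+f'.
$$
The site $j+1$ separates the two blocks. Hence $X',K$ commute with $Y',L,A_{j+1}$, and $Y',L$ commute with $A_j$. This gives
$$
\begin{aligned}
X'Y'A_{j+1}A_j\psi&=KL\psi+Kf'+Y'A_{j+1}f,\\
X'Y'A_jA_{j+1}\psi&=KL\psi+Lf+X'A_jf'.
\end{aligned}
$$
The term $KL\psi$ cancels in the difference. With $w=w_B+w_{B'}$, we obtain
$$
\|X'Y'\Gamma_j\psi(t)\|\le36\,s\,(1+w(t))^2 .
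$$
The left-hand side is also at most $18$. The geometric mean of the two bounds gives
$$
\|X'Y'\Gamma_j\psi(t)\|\le26\sqrt s\,(1+w(t)).
$$

(c) Let $\ell_k=\int_{I_k}w$, and choose $t\in I_k$ with $w(t)\le\ell_k/\tau$. We have $\|y_k-\psi(t)\|\le\delta+d\tau$ and, by (7), $\|XY-X'Y'\|\le4(3\ell_k+2d\tau)$. Hence
$$
g_{jk}\le2(\delta+d\tau)+8(3\ell_k+2d\tau)+26\sqrt s\,(1+\ell_k/\tau).
$$
Since $\delta\le\sqrt{2s}$ and $\tau\le\sqrt s$, this is at most $C\bigl(d\tau+\sqrt s\,(1+\ell_k/\tau)\bigr)$. There are $T/\tau$ sweeps and $\sum_k\ell_k\le2\Lambda$, so the result follows. ∎

To find admissible pairs, we bound the length of the curve $\Pi$ by a degree. The proof uses Potapov's classical device of splitting off elementary Blaschke factors [19].

**Lemma 3 (Length of a polynomial curve).** *Let $W(t)$ be a matrix polynomial of full column rank for all real $t$, and let $\det(W(t)^*W(t))$ have degree $2m$. Then the orthogonal projector $\Pi(t)$ onto the range of $W(t)$ satisfies $\int_{\mathbb R}\|\dot\Pi\|_F\,dt\le4\pi m$.*

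*Proof.* We use induction on $m$. If $m=0$, the Cauchy–Binet formula shows that the maximal minors of $W$ are bounded polynomials. They are therefore constant, and so is the range.

If $m>0$, the polynomial $\det(W(\bar z)^*W(z))$ has a root $\zeta$, which is not real. Take a unit vector $x$ with $W(\bar\zeta)^*W(\zeta)x=0$. After multiplying $W$ from the right by a constant unitary matrix, we may assume that $x$ is the first unit vector. The vector $v=W(\zeta)x$ satisfies $v^*W(\bar\zeta)=0$. Put $\Phi=I$ if $v=0$, and otherwise
$$
\Phi(z)=I+\Bigl(\frac{z-\zeta}{z-\bar\zeta}-1\Bigr)\frac{vv^*}{\|v\|^2}.
$$
On the real line $\Phi$ is unitary, and $\int_{\mathbb R}\|\dot\Phi\|_F\,dt\le2\pi$.

The product $\Phi W$ is a polynomial because $v^*W(\bar\zeta)=0$, and its first column vanishes at $\zeta$. Dividing that column by $z-\zeta$ gives a polynomial $W_1$ with
$$
\det(W_1^*W_1)=\det(W^*W)/|t-\zeta|^2\qquad(t\in\mathbb R).
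$$
Its range projector $\Pi_1$ satisfies $\Pi=\Phi^*\Pi_1\Phi$. Thus $\|\dot\Pi\|_F\le\|\dot\Pi_1\|_F+2\|\dot\Phi\|_F$, which completes the induction. ∎

**Lemma 4 (Admissible pairs).**

*(i) There is $\Lambda=\Lambda(d,q,T)$ such that $(s,\Lambda)$ is admissible for every $s>0$.*

*(ii) Let $\varepsilon\ge h^2$ and $\rho\ge1$. Suppose that at every cut and every $t\in[0,T]$, the state $\psi(t)$ is within distance $\varepsilon$ of a matrix of rank at most $\rho$. Then $\bigl(5\varepsilon,\ C(1+T)\rho\log^2(1/h)\bigr)$ is admissible.*

*Proof.* Part (a) proves (i), and parts (b) and (c) prove (ii).

(a) Take $Z=M_B$. Its entries are sums of at most $q^{2d}$ terms $ce^{\mathrm i\omega t}$ with real frequencies $|\omega|\le2d$. Let $f$ be the real or imaginary part of an entry of $\Pi=W(W^*W)^{-1}W^*$. By Cramer's rule, $\dot f$ is a quotient with a positive denominator, whose numerator $F$ is a real-valued exponential sum. It has at most $m$ terms and frequencies bounded by $\Omega$, where $m$ and $\Omega$ depend only on $d$ and $q$.

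Thus $F$ solves a monic linear differential equation of order $m$ with constant coefficients, whose moduli sum to at most $(1+\Omega)^m$. Suppose that $F$ has $m$ zeros in an interval of length $\sigma<(1+\Omega)^{-m}$. On this interval, Rolle's theorem gives $\sup|F^{(l)}|\le\sigma\sup|F^{(m)}|$ for all $l<m$. The differential equation then forces $F\equiv0$.

So $[0,T]$ splits into a number of intervals, bounded in terms of $d,q,T$, on each of which $f$ is monotone. Since $|f|\le1$, this bounds $\int_0^T|\dot f|$. Summing over the entries gives (i).

(b) Let $A_B=A_j$ and $A'=A-A_j$. We bound the derivatives of $M_B$ by the usual count of nested commutators, cf. [1]. We have $\tilde\psi^{(m)}=e^{-tA'}O_m\psi$, where
$$
O_1=A_j,\qquad O_{m+1}=[O_m,A']+O_mA_j .
$$
The operator $O_m$ acts within the sites $j-m+1,\dots,j+m$, which meet at most $2m$ terms of $A'$. Hence $\|O_{m+1}\|\le(4m+1)\|O_m\|$, and
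$$
\|\ddot M_B\|_F\le5,\qquad\|M_B^{(m)}\|_F\le4^m\,m! . \tag{8}
$$
Since $\tau\le\frac16$, the $I_k$ can be grouped into at most $8T+1$ intervals $J$ of length at most $\frac14$. Let $p=\lceil2\log_2(1/h)\rceil$, so that $2^{-p}\le\varepsilon$. By (8), the Taylor polynomial $S$ of $M_B$ of degree $p$ at the midpoint $t_J$ of $J$ satisfies
$$
\|M_B-S\|_F\le\varepsilon,\qquad\|\dot M_B-\dot S\|_F\le4(p+1)\varepsilon\qquad\text{on }J.
$$

(c) We now form one augmented basis for the whole of $J$. Take the rank-$\rho$ approximations of $M_B$ at the nodes
$$
t_J+\tfrac12|J|\cos\frac{l\pi}{4p},\qquad l=0,\dots,4p .
$$
Let $\overline U$ be an orthonormal basis of the sum of their column spaces. It has at most $(4p+1)\rho$ columns. Set $Z=\overline U\,\overline U^*S$.

The polynomial $S-Z$ has norm at most $2\varepsilon$ at the nodes. As a function of the angle, it is a trigonometric polynomial of degree at most $p$, and every angle in $[0,\pi]$ is within $\pi/(8p)$ of a node. We use the inequalities of Bernstein and Markov, which hold for matrix-valued polynomials by duality. The first gives
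$$
\max_J\|S-Z\|_F\le2\varepsilon+\tfrac\pi8\max_J\|S-Z\|_F,
$$
so this maximum is at most $4\varepsilon$. The second then gives $\|\dot S-\dot Z\|_F\le8p^2\varepsilon/|J|$. With $s=5\varepsilon$, we conclude that
$$
\|M_B-Z\|_F\le s,\qquad s^{-1}\int_J\|\dot M_B-\dot Z\|_F\,dt\le Cp^2 .
$$
Finally, $\det(s^2I+Z^*Z)$ is a constant multiple of $\det(s^2I+\overline U^*SS^*\overline U)$, which has degree at most $2p(4p+1)\rho$. Lemma 3 gives $\int_J\|\dot\Pi\|_F\,dt\le Cp^2\rho$. Summing over $J$ proves (ii). ∎

We can now state the main result. Let $r_0$ be the bond dimension of $y_0$, and $r$ the largest bond dimension of $y_0,y_2,\dots,y_{2n}$. Let $r_\psi(\varepsilon)$ be the smallest rank with which the exact solution can be approximated within $\varepsilon$, at each cut separately and for all $t\in[0,T]$.

**Theorem 2 (Robust second-order global error bound).** *Apply the two-site integrator to (1) with $dh\le1$ and any truncation rule. With $\rho=\min\{r,r_\psi(h^2)\}$, the error $\delta=\max_k\|y_k-\psi(t_k)\|$ satisfies all of the bounds*
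$$
\delta\le\Theta+C\,d\,T\,h, \tag{9}
$$
$$
\delta\le2\Theta+c(d,q,T)\,h^2, \tag{10}
$$
$$
\delta\le2\Theta+C\,d^2(1+T)^2\rho^2\,h^2\log^4(1/h), \tag{11}
$$
$$
\delta\le2\Theta+c(\gamma,q,T)\,d^2r_0^2\,h^\gamma\qquad\text{for every }\gamma<2. \tag{12}
$$
*Here $C$ is absolute and each $c$ depends only on the displayed arguments. In particular, no constant depends on $H$, on $y_0$, or on any Schmidt value.*

**Remark 2 (Truncation and normalization).** The quantity $\Theta$ is known at the end of the computation. A tolerance $\vartheta$ in each singular value decomposition gives $\Theta\le2dT\vartheta/h$, so the choice $\vartheta=h^3$ yields second order.

Many implementations renormalize after each truncation. With the same projectors this only rescales the states. The bounds then hold with an extra factor two, because $\bigl\|y/\|y\|-\psi\bigr\|\le2\|y-\psi\|$ when $\|\psi\|=1$.

*Proof of Theorem 2.* (a) The exact flow is unitary, so $\delta$ is at most the sum of the local errors. Thus (3) gives (9).

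Now let $s=5(\delta+h^2)$, and let $(s,\Lambda)$ be admissible. From (4) and Lemma 2,
$$
\delta\le\tfrac{13}{12}\Theta+Cd^2Th^2+Cdh\,(T+\Lambda)\sqrt{\delta+h^2}.
$$
By Young's inequality, the last term is at most $\frac13(\delta+h^2)+Cd^2h^2(T+\Lambda)^2$. Therefore
$$
\delta\le2\Theta+Cd^2h^2(1+T+\Lambda)^2. \tag{13}
$$
Lemma 4(i) now gives (10).

(b) We apply Lemma 4(ii) with $\varepsilon=\delta+h^2$. Its hypothesis holds with rank $r_\psi(h^2)$ by definition.

It also holds with rank $2r$. Indeed, at the multiples of $h$ the matrix $M_B$ is within $\delta$ of a matrix of rank at most $r$. By (8), linear interpolation between these times adds an error of at most $5h^2/8$. Inserting the smaller of the two resulting values of $\Lambda$ into (13) gives (11).

(c) For (12) it suffices to show that, for every $\nu>0$,
$$
r_\psi(h^2)\le c(\nu,q,T)\,r_0\,h^{-\nu}. \tag{14}
$$
This is a known consequence of the Lieb–Robinson argument [14, 17], which we include for completeness.

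Fix the cut $j$ and let $A'=A-A_j$. By (6), $\tilde\psi$ evolves with the generator $D(t)=e^{-tA'}A_je^{tA'}$. Let $A^{(m)}$ be the sum of the terms of $A'$ that act within the sites $j-m+1,\dots,j+m$. Set
$$
D_0=0,\qquad D_m=e^{-tA^{(m)}}A_je^{tA^{(m)}}\ \ (m\ge1),\qquad F_m=D_{m+1}-D_m .
$$
The difference $A^{(m+1)}-A^{(m)}$ has norm at most $2$ and commutes with $D_{m-1}$. For $m\ge1$ it follows that
$$
\dot F_m=[F_m,A^{(m+1)}]+[F_{m-1},A^{(m+1)}-A^{(m)}],\qquad F_m(0)=0 .
$$
The first term on the right generates an isometry, so $\|F_m(t)\|\le4\int_0^t\|F_{m-1}\|$. Since $F_0=A_j$, we get $\|F_m(t)\|\le(4t)^m/m!$.

Replacing $D$ by $D_m$ therefore changes $\tilde\psi(t)$ by at most $Te^{4T}(4T)^m/m!$, which is bounded by $c(\nu,q,T)\,q^{-4m/\nu}$. The modified flow acts on at most $m$ sites on either side of the cut, so the modified state has rank at most $q^{2m}r_0$. Taking the smallest $m\ge1$ for which the last error bound is at most $h^2$ proves (14). ∎

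In practice one often fixes the bond dimension in advance. The decomposition (2) then gives a bound that does not contain $\Theta$. It uses the growth of the sum of the Schmidt values, which Kim and Kuwahara [12] employed to control truncation in a different algorithm.

**Theorem 3 (Prescribed bond dimension).** *Let $dh\le1$. Suppose that each truncation keeps the $\chi$ largest singular values, or all nonzero ones if there are fewer. Then*
$$
\delta\le C\,d\,T\,h+2\,e^{q^2(T+1)/2}\,(dT/h)^{1/2}\,(r_0/\chi)^{1/4}.
$$

*Proof.* Let $\|\cdot\|_*$ be the nuclear norm at the cut $j$. In each of the generators $A$, $a+b$ and $a+\hat b$, only one term crosses this cut, namely $A_j$ or $P_{j-1}A_j$. Expanding in matrix units on the site $j$ writes this term as a sum of $q^2$ tensor products of contractions. The remaining terms generate unitaries on the two sides, which preserve $\|\cdot\|_*$.

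By Gronwall's inequality, each of the three flows increases $\|\cdot\|_*$ by at most the factor $e^{q^2|t|}$. Also $\|y_0\|_*\le\sqrt{r_0}$. In the sweep that ends at $t_{k+1}$, the state $\psi=\psi(t_{k+1})$ thus satisfies
$$
\|V_j^*\psi\|_*\le\sqrt{r_0}\,e^{q^2(T+1)} .
$$
The matrix $\xi_j-\eta_j$ has spectral norm at most $\chi^{-1/2}$, and $\|\eta_j\|\le\|\xi_j\|$. Hence
$$
\|V_j\eta_j-\psi\|^2\le\|V_j\xi_j-\psi\|^2+2\,|\langle V_j^*\psi,\xi_j-\eta_j\rangle|\le\|z_j-\psi\|^2+\kappa,
$$
where $\kappa=2e^{q^2(T+1)}\sqrt{r_0/\chi}$. By (2) and Lemma 1,
$$
\|z_{j+1}-\psi\|\le\bigl(\|z_j-\psi\|^2+\kappa\bigr)^{1/2}+C\tau^2 .
$$
Moreover, $\|z_1-\psi\|=\|y_k-\psi(t_k)\|$. By induction, the error after $m$ truncations is at most $\sqrt{m\kappa}+Cm\tau^2$. Since $m\le2dT/h$, the result follows. ∎

For fixed $q$ and $T$, the unmodified integrator thus reaches an accuracy $\varepsilon$ with a stepsize proportional to $\varepsilon/d$ and a bond dimension proportional to $r_0d^4\varepsilon^{-6}$. Its cost is therefore polynomial in $d$, $r_0$ and $1/\varepsilon$, a guarantee that was known for other methods [12, 17].

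## 5 Examples

Both examples have $d=3$, $q=2$ and $y_0=|000\rangle$, represented with bond dimension one. Exactly the zero singular values are discarded, so $\Theta=0$.

### 5.1 Order two is sharp, and the local error is not of third order

Let
$$
H_1=|10\rangle\langle01|+|01\rangle\langle10|,\qquad H_2=|11\rangle\langle00|+|00\rangle\langle11|,\qquad T\le\tfrac13 .
$$
In the first sweep $\xi_1=y_0$, and both $P_1$ and $Q_3$ project onto $|0\rangle$. We find
$$
y_1=\cos\tau\,|000\rangle-\mathrm i\sin\tau\,|011\rangle,\qquad N_1\Gamma_1y_0=|101\rangle .
$$
By Lemma 1, $\|y_1-\psi(\tau)\|=\frac12\tau^2+O(\tau^3)$.

We claim that all later sweeps are exact. Since $E=0$ whenever $P_1=I$ or $Q_3=I$, it is enough to check ranks. The second sweep first produces $\cos2\tau\,|000\rangle-\mathrm i\sin2\tau\,|011\rangle$, which gives $Q_3=I$.

The exact solution through $y_1$ has the form $x_1|000\rangle-\mathrm ix_2|011\rangle+x_3|101\rangle$, where
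$$
\dot x_1=\dot x_3=-x_2,\qquad\dot x_2=x_1+x_3,\qquad x(\tau)=(\cos\tau,\sin\tau,0).
$$
For $\tau<t\le\frac13$, the bound $|x_2|\le1$ gives $x_1>0$ and $x_1+x_3>0$. Then $x_2>0$ and $x_3<0$, so this solution has rank two at both cuts. Inductively, every further sweep starts with $Q_3=I$ or $P_1=I$, and its first two-site step is exact and makes the other projector the identity. This proves the claim, and hence
$$
\|y_k-\psi(t_k)\|=\tfrac18h^2+O(h^3)\qquad\text{for }1\le k\le2n .
$$
The exponent in (10) therefore cannot be improved. For $k=2$, the example shows that one full symmetric step can have an error of exact order $h^2$. So (10) cannot be derived from a uniform local bound $O(h^3)$.

### 5.2 Interactions beyond nearest neighbours

Let $H=\sigma^x\otimes I\otimes\sigma^x$ with $\sigma^x=|0\rangle\langle1|+|1\rangle\langle0|$. Every substep projects the first or the third site onto $|0\rangle$, so every Galerkin operator vanishes. The numerical solution stays at $|000\rangle$, whereas
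$$
\psi(t)=\cos t\,|000\rangle-\mathrm i\sin t\,|111\rangle .
$$
This type of failure is well known [21]. It shows that Theorems 2 and 3 do not extend to general Hamiltonians unless the algorithm is changed.

## References

1. H. Araki. Gibbs states of a one dimensional quantum lattice. *Comm. Math. Phys.* 14 (1969).
2. G. Ceruti, L. Einkemmer, J. Kusch, C. Lubich. A robust second-order low-rank BUG integrator based on the midpoint rule. arXiv:2402.08607 (2024).
3. G. Ceruti, J. Kusch, C. Lubich. A rank-adaptive robust integrator for dynamical low-rank approximation. *BIT* 62 (2022).
4. G. Ceruti, C. Lubich, D. Sulz. Rank-adaptive time integration of tree tensor networks. *SIAM J. Numer. Anal.* 61 (2023).
5. A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, S. Zhu. Theory of Trotter error with commutator scaling. *Phys. Rev. X* 11 (2021).
6. J. Haah, M. B. Hastings, R. Kothari, G. H. Low. Quantum algorithm for simulating real time evolution of lattice Hamiltonians. *Proc. FOCS* (2018).
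7. J. Haegeman, C. Lubich, I. Oseledets, B. Vandereycken, F. Verstraete. Unifying time evolution and optimization with matrix product states. *Phys. Rev. B* 94, 165116 (2016).
8. G. S. Hartnett et al. Fast, accurate, high-resolution simulation of large-scale Fermi-Hubbard models on a digital quantum processor. arXiv:2605.04025 (2026).
9. C. D. Hauck, J. Kusch, S. Schotthöfer. High-order robust basis-update & Galerkin integrators for dynamical low-rank approximation. arXiv:2608.27749 (2026).
10. K. Kapás, D. Sulz, C. Verhoeven, M. A. Werner, Ö. Legeza, C. Lubich. Diversifying time evolution of matrix product states using BUGs. arXiv:2609.12848 (2026).
11. E. Kieri, C. Lubich, H. Walach. Discretized dynamical low-rank approximation in the presence of small singular values. *SIAM J. Numer. Anal.* 54 (2016).
12. D. Kim, T. Kuwahara. Spectral small-incremental-entangling: breaking quasi-polynomial complexity barriers in long-range interacting systems. arXiv preprint (2025).
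13. J. Kusch, D. Sulz. Robust second-order time integration of tree tensor networks. arXiv:2610.11747 (2026).
14. E. H. Lieb, D. W. Robinson. The finite group velocity of quantum spin systems. *Comm. Math. Phys.* 28 (1972).
15. C. Lubich, I. Oseledets, B. Vandereycken. Time integration of tensor trains. *SIAM J. Numer. Anal.* 53 (2015).
16. F. Nobile, S. Riffaud. High-order BUG dynamical low-rank integrators based on explicit Runge–Kutta methods. arXiv:2502.07040.
17. T. J. Osborne. Efficient approximation of the dynamics of one-dimensional quantum spin systems. *Phys. Rev. Lett.* 97, 157202 (2006).
18. S. Paeckel, T. Köhler, A. Swoboda, S. R. Manmana, U. Schollwöck, C. Hubig. Time-evolution methods for matrix-product states. *Ann. Phys.* 411, 167998 (2019).
19. V. P. Potapov. The multiplicative structure of J-contractive matrix functions. *Amer. Math. Soc. Transl. (2)* 15 (1960).
20. R. Rausch, S. Singh, S. S. Jahromi, A. Kshetrimayum, R. Orús. Pushing the classical frontier of 1D Fermi-Hubbard quench dynamics beyond current quantum simulations. arXiv:2606.04771 (2026).
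21. M. Yang, S. R. White. Time-dependent variational principle with ancillary Krylov subspace. *Phys. Rev. B* 102, 094315 (2020).
22. S. Zhang. A counterexample to robust second-order convergence of the Strang projector-splitting integrator. arXiv:2608.12893 (2026).
23. S. Zhang, J. Hu. Robust high-order projector-splitting integrators. arXiv:2608.17157 (2026).
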